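\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{assA}{Assumption A}
\newtheorem*{assC}{Assumption C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Short Proofs of Identifiability and Inverse Bounds\\
for Mixtures of Convolutional Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
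\maketitle

\begin{abstract}
Chakraborty and Nguyen (2026) studied finite mixtures whose components are
low-dimensional measures convolved with noise of component-specific size. They
proved identifiability and, for totally exposed polytopes in Gaussian noise, an
inverse bound and a posterior contraction rate. We give short, self-contained
proofs of all three theorems. The central one, the inverse bound, is obtained by
removing the noise from the derivative of the model and evaluating what remains
on a truncated cubic at each vertex. This replaces the changes of coordinates,
tail asymptotics and induction over components in the original proof. The
argument is local, so it also needs less. Each end-member need only be a vertex
of its own polytope and avoid the other polytopes with the same noise variance.
\end{abstract}

\section{Introduction}

A finite mixture describes a population through its components, so one wants to
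know when, and how stably, the law of the data determines them. The question is
harder when every component is itself a continuous mixture. \citet{CN}, cited
below as CN, consider laws on $\R^D$ of the form
\begin{equation}\label{eq:model}
P=\sum_{k=1}^K \pi_k\, G_k\star Q_{\phi_k},
\end{equation}
where $G_k$ lives on an affine subspace and $Q_{\phi_k}$ is noise of level
$\phi_k$. Mixtures of probabilistic principal component models are one example.
In another, the \emph{polytope model}, $G_k$ is the law of a random convex
combination of $d$ end-members and the noise is Gaussian.

CN prove three theorems. The first identifies the minimal representation
\eqref{eq:model}. The second is an inverse bound for the polytope model: near a
totally exposed parameter, total variation distance is at least a constant times
parameter distance. The third deduces posterior contraction at rate
$\sqrt{\log n/n}$.

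The main difficulty lies in the inverse bound, which amounts to showing that no
nonzero directional derivative of the model vanishes. CN write this derivative
as a sum of Gaussian integrals and treat the components inductively, in order of
variance. At each vertex they change coordinates and marginalize to a line. They
then carry out three tail analyses, one for each type of coefficient. We work
instead with the derivative \emph{before} the noise is added. It is a Schwartz
distribution supported on the polytopes, and different noise levels cannot
cancel one another. Near a vertex only one component is therefore present. A
single test function, supported on a small cap at that vertex, shows that the
coefficients vanish.

Our contributions are as follows. First, we prove the inverse bound in this way,
under a weaker hypothesis that we call local exposure. Second, the lemma that
separates noise levels reduces the identifiability theorem to counting mutually
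singular measures, again with no induction over components. Third, our inverse
bound holds for a distance that can be estimated directly from the sample.
Posterior contraction then follows from one test, without entropy or
Kullback--Leibler estimates. No result of CN is used.

Section~\ref{sec:model} recalls the model and related work.
Section~\ref{sec:ident} treats identifiability, and Section~\ref{sec:rates}
treats the inverse bound and contraction. Our theorems are numbered as in CN.
Complete proofs are in the appendices.

\subsection*{Notation}
We write $\Delta^{d-1}$ for the probability simplex in $\R^d$, $e_j$ for its
vertices, $z_+=\max(z,0)$, and $\nabla^2$ for the Laplacian. Total variation
distance is $\TV(P,P')=\sup_E|P(E)-P'(E)|$. The word \emph{distribution} is
reserved for Schwartz distributions. The Fourier transform of a finite measure
or compactly supported distribution $T$ is
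$\widehat T(t)=T(x\mapsto e^{it\cdot x})$. We use only basic facts about a
compactly supported $T$ \citep[Chapters 2 and 7]{Hor}: it annihilates smooth
functions that vanish near $\supp T$, and $\widehat T$ is continuous, grows at
most polynomially, and determines $T$ by Fourier inversion.

\section{Model}\label{sec:model}

\begin{definition}
A probability measure $G$ on $\R^D$ is \emph{low-dimensional} if the affine hull
$\cA$ of its support is a proper subspace and $G$ is absolutely continuous with
respect to Lebesgue measure on $\cA$ (counting measure if $\cA$ is a point).
\end{definition}

In the general model, the weights $\pi_k$ in \eqref{eq:model} are positive, each
$G_k$ is low-dimensional with affine hull $\cA_k$, and the noise laws come from
a family $\{Q_\phi:\phi\in\Phi\}$. The polytope model is specified in
Section~\ref{sec:param}.

\subsection{Related Work}

\subsubsection*{Separating noise levels}
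Ordering components by scale goes back to \citet{Tei}. \citet{SVB} identify an
unknown Gaussian variance from a support condition on the signal. Dividing by
the least noise and comparing singular parts is the idea of CN's proof of their
first theorem, and Lemma~\ref{lem:sep}(a) restates it in linear form. \citet{NN}
separate the scales of compactly supported univariate Gaussian mixing measures
by Hardy's uncertainty principle. Lemma~\ref{lem:sep}(b) is an elementary
statement of the same kind for distributions.

\subsubsection*{Inverse bounds and contraction}
Reducing an inverse bound to the nonvanishing of a derivative is standard
\citep{Chen,HN}, as is passing from local to global bounds by compactness
\citep{WN}. Caps at vertices appear in \citet{Ng} and in CN. We eliminate the
coefficients in the same order as CN, and we take from them the idea of
following edges in Lemma~\ref{lem:global}. \citet{WMN} study inverse bounds for
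distances defined by test functions. The distance we use is a maximum mean
discrepancy, whose concentration is due to \citet{Gre}. Replacing the true law
by a local prior average is a device of \citet{LC}. What we add is to separate
the noise levels of the \emph{derivative}, which makes the inverse bound a local
computation (Lemma~\ref{lem:vertex}).

\section{Identifiability}\label{sec:ident}

We keep CN's names for their two assumptions.

\begin{assA}
The affine hulls $\cA_1,\dots,\cA_K$ are distinct.
\end{assA}

\begin{assC}
The set $\Phi$ is totally ordered and no $\widehat Q_\phi$ has a zero. For
$\phi>\phi'$, the ratio $\widehat Q_\phi/\widehat Q_{\phi'}$ is the
characteristic function of an absolutely continuous law.
\end{assC}

The following lemma is used for both models.

\begin{lemma}\label{lem:sep}
Let $\phi_1<\dots<\phi_m$ and suppose that
$\sum_{i=1}^m\widehat T_i\,\widehat Q_{\phi_i}=0$ on $\R^D$. Then every $T_i$ is
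zero in each of the following cases.
\begin{enumerate}
\item[(a)] Assumption C holds, and the $T_i$ are finite signed measures singular
with respect to Lebesgue measure.
\item[(b)] $Q_\phi=\cN(0,\phi I_D)$, and the $T_i$ are compactly supported
distributions.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:ident}
Under Assumption C, let
\[
\sum_{k=1}^K\pi_k\,G_k\star Q_{\phi_k}
=\sum_{l=1}^{K'}\pi'_l\,G'_l\star Q_{\phi'_l}
\]
be two representations with positive weights and low-dimensional latent
measures. If the first satisfies Assumption A, then $K'\ge K$, and when $K'=K$
the triples $(\pi_k,G_k,\phi_k)$ and $(\pi'_l,G'_l,\phi'_l)$ agree up to a
permutation. If both satisfy Assumption A, then $K'=K$.
\end{theorem}

Both results are proved in Appendix~\ref{app:ident}. The point is that $P$
determines the total latent measure attached to each pair of a noise level and
an affine hull.

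\section{Convergence Rates of Parameter Estimates}\label{sec:rates}

\subsection{Parametrization and Metric}\label{sec:param}

Fix $K,d,D\ge1$ and an exchangeable random vector $\beta$ whose support is
$\Delta^{d-1}$. We need neither a density for $\beta$ nor any relation between
$d$ and $D$. The parameter space $\Psi$ consists of all
$\psi=(\Theta_k,\pi_k,v_k)_{k\le K}$ with $\Theta_k\in\R^{D\times d}$, positive
weights $\pi_k$ summing to one, and variances $v_k>0$. The columns $\theta_{kj}$
of $\Theta_k$ are the \emph{end-members}. The law $G_k$ of $\Theta_k\beta$ has
as its support their convex hull $\cS_k$. The model is
\[
P_\psi=\sum_k\pi_k\,G_k\star\cN(0,v_kI_D).
\]

A \emph{relabeling} permutes the components and the columns within each
component. It does not change $P_\psi$. The parameter distance of CN is
\[
\dist(\psi,\psi')=\min_{\text{relabelings }g}\|g\psi-\psi'\|,
\qquad
\|\psi\|=\sum_k\Big(\sum_j\|\theta_{kj}\|+|\pi_k|+|v_k|\Big).
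\]
For compact $\cT\subset\R^D$ and $S\subset(0,\infty)$, let $\Psi_{(\cT,S)}$ be
the set of parameters with all $\theta_{kj}\in\cT$ and all $v_k\in S$. With
$\gamma=\cN(0,I_D)$, we compare laws by
\[
\rho(P,P')=\|\widehat P-\widehat P'\|_{L^2(\gamma)}\le 2\,\TV(P,P').
\]

\subsection{Inverse Bound}

\begin{definition}
A parameter is \emph{totally exposed} if its $Kd$ end-members are distinct
extreme points of their joint convex hull. It is \emph{locally exposed} if, for
every $k$, the columns of $\Theta_k$ are $d$ distinct vertices of $\cS_k$, and
none of them lies in a polytope $\cS_l$ with $l\ne k$ and $v_l=v_k$.
\end{definition}

Total exposure is the hypothesis of CN. It implies local exposure, because an
extreme point of the joint hull can lie in $\cS_l$ only by being a column of
$\Theta_l$. The converse fails. For example, a triangle inside another triangle
is locally exposed when the two variances differ.

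\begin{remark}
Distinctness of the columns within a component is implicit in CN's definition
and is used in their proofs. It is needed: if two equal columns are moved by
$sa$ and $-sa$, the law is even in $s$ and changes only by $O(s^2)$. The second
clause of local exposure cannot simply be dropped either. Uniform laws on
$[0,s]$ and $[s,1]$, with weights $s$ and $1-s$ and a common variance, give a
mixture that does not depend on $s$.
\end{remark}

\begin{theorem}\label{thm:inverse}
If $\psi_0\in\Psi$ is locally exposed, and in particular if it is totally
exposed, then
\[
\liminf_{\dist(\psi,\psi_0)\to0}\frac{2\,\TV(P_\psi,P_{\psi_0})}{\dist(\psi,\psi_0)}
\ \ge\
\liminf_{\dist(\psi,\psi_0)\to0}\frac{\rho(P_\psi,P_{\psi_0})}{\dist(\psi,\psi_0)}
\ >\ 0,
\]
where $\psi$ ranges over $\Psi$ with $\dist(\psi,\psi_0)>0$.
\end{theorem}

The proof is in Appendix~\ref{app:inverse}. If the bound fails, some directional
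derivative of the model vanishes. Lemma~\ref{lem:sep}(b) then shows that the
noiseless derivative of each component vanishes near the vertices of that
component. The next lemma rules this out.

\begin{lemma}\label{lem:vertex}
Let the columns $\theta_1,\dots,\theta_d$ of $\Theta$ be distinct vertices of
their convex hull $\cS$, and put $\eta=\Theta\beta$. For $A\in\R^{D\times d}$
and $b,c\in\R$, define a distribution supported in $\cS$ by
\begin{equation}\label{eq:T}
T(f)=\E\big[\,b f(\eta)+(A\beta)\cdot\nabla f(\eta)+c\,\nabla^2f(\eta)\,\big].
\end{equation}
If no $\theta_j$ belongs to $\supp T$, then $A=0$ and $b=c=0$.
\end{lemma}

Theorem~\ref{thm:inverse} is local. For posterior contraction we also need to
exclude distant parameters.

\begin{lemma}\label{lem:global}
Let $\psi_0\in\Psi$ be locally exposed, and let $\psi'$ be any parameter with
$K$ components, zero weights being allowed. If $P_{\psi'}=P_{\psi_0}$, then
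$\psi'$ is a relabeling of $\psi_0$.
\end{lemma}

\begin{corollary}\label{cor:global}
If $\psi_0\in\Psi_{(\cT,S)}$ is locally exposed, there is $\kappa>0$ such that
$\rho(P_\psi,P_{\psi_0})\ge\kappa\dist(\psi,\psi_0)$ for all
$\psi\in\Psi_{(\cT,S)}$.
\end{corollary}

These two statements are proved in Appendix~\ref{app:global}.

\subsection{Posterior Contraction Rates}

Let $X=(X_1,\dots,X_n)$ be an i.i.d.\ sample from $P_{\psi_0}$, and let $\Pi$ be
a prior on $\Psi_{(\cT,S)}$.

\begin{theorem}\label{thm:post}
Let $\psi_0\in\Psi_{(\cT,S)}$ be locally exposed. Suppose that, for some
$c_0,q>0$ and all small $r$,
\begin{equation}\label{eq:prior}
\Pi\big(\|\psi-\psi_0\|\le r\big)\ge c_0r^q .
\end{equation}
Then, for every sufficiently large $M$,
\[
\Pi\Big(\dist(\psi,\psi_0)>M\sqrt{\log n/n}\ \Big|\ X\Big)\to0
\quad\text{in $P_{\psi_0}^\infty$-probability.}
\]
\end{theorem}

The proof is in Appendix~\ref{app:post}. By Corollary~\ref{cor:global}, the
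$\rho$-distance from the empirical measure to $P_{\psi_0}$ tests $\psi_0$
against all alternatives at once.

\begin{remark}
CN take a product prior with densities bounded above and below, and their proof
begins by inferring \eqref{eq:prior} with $q=KdD+2K-1$. This is valid when $\cT$
and $S$ fill a fixed fraction of every small ball around the true values, as at
interior points or at any point of a convex body. Some such condition is
implicit in their statement. If a true end-member were isolated in $\cT$, a
prior with a density would give no mass to a neighborhood of $\psi_0$. We do not
need the product form or the upper bound on the density.
\end{remark}

\section{Conclusion}

The three theorems rest on one fact: noise levels can be separated before any
geometry is considered. Applied to the difference of two mixtures, it gives
identifiability. Applied to a derivative, it reduces the inverse bound to a
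computation at one vertex. The constants obtained are not explicit, and we have
not determined which parameters that fail local exposure still satisfy a linear
inverse bound.

\appendix

\section{Proofs in Section~\ref{sec:ident}}\label{app:ident}

\subsection{Proof of Lemma~\ref{lem:sep}}

Suppose not. After discarding zero terms we may assume $T_1\ne0$. Divide by
$\widehat Q_{\phi_1}$ to get
\[
\widehat T_1=-\sum_{i>1}\widehat T_i\,\widehat Q_{\phi_i}/\widehat Q_{\phi_1}.
\]
In case (a), the right side is the transform of an absolutely continuous signed
measure. Since $T_1$ is singular, $T_1=0$. In case (b), the right side is
$O(e^{-\epsilon\|t\|^2})$ for some $\epsilon>0$. The Fourier inversion integral
therefore converges for complex arguments and shows that $T_1$ is a
real-analytic function. Since it has compact support, $T_1=0$. \qed

\subsection{Proof of Theorem~\ref{thm:ident}}

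For a level $\phi$ and a proper affine subspace $\cA$, define the \emph{block}
\[
\nu_{\phi,\cA}=\sum_{k:\ \phi_k=\phi,\ \cA_k=\cA}\pi_kG_k ,
\]
and define $\nu'_{\phi,\cA}$ likewise. By Lemma~\ref{lem:sep}(a),
$\sum_\cA(\nu_{\phi,\cA}-\nu'_{\phi,\cA})=0$ for each $\phi$. The terms of this
finite sum are mutually singular. Indeed, the term indexed by $\cA$ is carried
by $\cA$ and vanishes on its proper affine subspaces, and if $\cA\ne\cA'$ then
$\cA\cap\cA'$ is empty or a proper subspace of at least one of the two. Hence
every term is zero, and the two representations have the same blocks.

Under Assumption A, the nonzero blocks are the $K$ measures $\pi_kG_k$. The $K'$
components of the second representation are divided among these blocks, with at
least one in each, so $K'\ge K$. If $K'=K$, each block receives exactly one.
Then $\phi'_l=\phi_k$ and $\pi'_lG'_l=\pi_kG_k$, and taking total masses gives
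$\pi'_l=\pi_k$ and $G'_l=G_k$. The last assertion follows by symmetry. \qed

\section{Proofs in Section~\ref{sec:rates}}

\subsection{Proof of the Inverse Bound (Theorem~\ref{thm:inverse})}
\label{app:inverse}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Fix $j$. Since $\theta_j$ is a vertex, the set $U$ of nonzero $u$ with
$u\cdot\theta_j>u\cdot\theta_i$ for all $i\ne j$ is open and nonempty. For
$u\in U$ and $\epsilon>0$, put
\[
f(x)=\big(u\cdot(x-\theta_j)+\epsilon\big)_+^3,
\qquad
y=\big(u\cdot(\eta-\theta_j)+\epsilon\big)_+\in[0,\epsilon].
\]
If $\Theta\beta\in\supp f$, then
$\sum_{i\ne j}\beta_i\,u\cdot(\theta_j-\theta_i)\le\epsilon$, so
$\beta=e_j+O(\epsilon)$ with a nonrandom constant. Thus $\cS\cap\supp f$ shrinks
to $\theta_j$, and $\supp f$ misses $\supp T$ for small $\epsilon$. Since $f$ is
$C^2$, mollifying it shows that \eqref{eq:T} vanishes at $f$:
\[
\E\big[\,6c\|u\|^2\,y+3(u\cdot A\beta)\,y^2+b\,y^3\,\big]=0 .
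\]
Here $y>0$ with positive probability, because $e_j$ is in the support of
$\beta$. The integrand is $y\,(6c\|u\|^2+O(\epsilon))$, so taking $\epsilon$
small gives $c=0$. The integrand is then $y^2\,(3u\cdot Ae_j+O(\epsilon))$, so
$u\cdot Ae_j=0$. As $U$ is open and $j$ is arbitrary, $A=0$. What remains is
$b\,\E y^3=0$, so $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Write $\psi_0=(\Theta_k,\pi_k,v_k)_k$. Suppose that
$r_n=\dist(\psi_n,\psi_0)\to0$ and $\rho(P_{\psi_n},P_{\psi_0})/r_n\to0$. After
relabeling and passing to a subsequence, $r_n=\|\psi_n-\psi_0\|$ and
$(\psi_n-\psi_0)/r_n$ converges to a vector $(A_k,b_k,c_k)_k$ of norm one. Since
$\beta$ is bounded, the expression
\[
\sum_k\pi_k\,e^{-v_k\|t\|^2/2}\,\E\,e^{it\cdot\Theta_k\beta}
\]
for the characteristic function is smooth in the parameter. Differentiating it
gives, for each $t$,
\[
\frac{\widehat P_{\psi_n}(t)-\widehat P_{\psi_0}(t)}{r_n}
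\ \longrightarrow\ \sum_k e^{-v_k\|t\|^2/2}\,\widehat T_k(t),
\]
where $T_k$ is the distribution \eqref{eq:T} with
$(\Theta,A,b,c)=(\Theta_k,\pi_kA_k,b_k,\pi_kc_k/2)$. By Fatou's lemma and
continuity, the limit is identically zero. Grouping equal variances and applying
Lemma~\ref{lem:sep}(b), we find that for every $k$
\[
T_k=-\sum_{l\ne k:\ v_l=v_k}T_l .
\]
The right side is supported in the union of the corresponding $\cS_l$. By local
exposure, this union contains no column of $\Theta_k$. Lemma~\ref{lem:vertex}
and $\pi_k>0$ now give $(A_k,b_k,c_k)=0$ for every $k$, a contradiction.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:global} and Corollary~\ref{cor:global}}
\label{app:global}

We use two standard facts about a polytope $\cS$ \citep[Lectures 2 and 3]{Zie}.
Its graph of vertices and edges is connected. Its edges at a vertex $\theta$
point along the extreme rays of the cone generated by $\cS-\theta$, so their
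directions depend only on $\cS$ near $\theta$.

\begin{proof}[Proof of Lemma~\ref{lem:global}]
For $v>0$, let $I_v=\{k:v_k=v\}$ and $I'_v=\{l:v'_l=v,\ \pi'_l>0\}$. By
Lemma~\ref{lem:sep}(b),
\begin{equation}\label{eq:level}
\sum_{k\in I_v}\pi_kG_k=\sum_{l\in I'_v}\pi'_lG'_l .
\end{equation}
Let $W_v$ be the support of this measure, and let $V_v$ be the set of the
$d|I_v|$ distinct end-members of the components in $I_v$. By local exposure,
$W_v$ coincides with $\cS_k$ near each vertex of $\cS_k$, $k\in I_v$. Hence
\begin{equation}\label{eq:corner}
\text{no point of $V_v$ is interior to a segment contained in $W_v$.}
\end{equation}
A point of $V_v$ therefore is a vertex of every $\cS'_l$, $l\in I'_v$, that
contains it, and so is a column of $\Theta'_l$. Counting columns gives
$|I'_v|\ge|I_v|$. Since $\sum_v|I'_v|\le K=\sum_v|I_v|$, equality holds for all
$v$. Thus the columns of the $\Theta'_l$, $l\in I'_v$, list each point of $V_v$
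exactly once, and each such point lies in exactly one of these $\cS'_l$.

Let $\theta$ be a vertex of $\cS_k$, $k\in I_v$, and let $\cS'_l$ be the
polytope just assigned to it. Both polytopes coincide with $W_v$ near $\theta$.
If $[\theta,\xi]$ is an edge of $\cS_k$, then $\cS'_l$ has an edge
$[\theta,\xi']$ on the same ray. Both $\xi$ and $\xi'$ lie in $V_v$, so
\eqref{eq:corner} forces $\xi=\xi'$. By connectedness, all $d$ vertices of
$\cS_k$ are vertices of $\cS'_l$. Hence $\Theta'_l$ is $\Theta_k$ with its
columns permuted, and $G'_l=G_k$. Evaluating \eqref{eq:level} on a small ball
around $\theta$ gives $\pi'_l=\pi_k$. Different $k\in I_v$ have different
vertices, so $k\mapsto l$ is a bijection from $I_v$ to $I'_v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
By Theorem~\ref{thm:inverse}, the bound holds when $\dist(\psi,\psi_0)<\epsilon$,
for some $\epsilon>0$. The closure of $\Psi_{(\cT,S)}$ is obtained by allowing
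zero weights, and it is compact. On its compact subset
$\{\dist(\psi,\psi_0)\ge\epsilon\}$, the ratio
$\rho(P_\psi,P_{\psi_0})/\dist(\psi,\psi_0)$ is continuous, and it is positive
by Lemma~\ref{lem:global}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:post}}\label{app:post}

Put $\epsilon_n=M\sqrt{\log n/n}$ and
$F=\{\psi\in\Psi_{(\cT,S)}:\dist(\psi,\psi_0)>\epsilon_n\}$. Let $\Pn$ be the
empirical measure, and take $n$ large.

\medskip\noindent\textbf{Step 1: One test.}
The inequality of \citet{McD} states that a function of $n$ independent
variables, which changes by at most $a$ when one variable is changed, exceeds
its mean by $s$ with probability at most $e^{-2s^2/(na^2)}$. Under any law $P$,
the statistic $\rho(\Pn,P)$ has this property with $a=2/n$. Its mean is at most
$n^{-1/2}$, since $\E|\widehat{\mathbb P}_n(t)-\widehat P(t)|^2\le1/n$ for every
$t$. Hence
\[
P^n\big(\rho(\Pn,P)>s\big)\le e^{-ns^2/8}\qquad(s\ge2n^{-1/2}).
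\]
Let $E=\{\rho(\Pn,P_{\psi_0})\le\kappa\epsilon_n/2\}$. For $\psi\in F$,
Corollary~\ref{cor:global} shows that $E$ implies
$\rho(\Pn,P_\psi)>\kappa\epsilon_n/2$. Therefore
\begin{equation}\label{eq:test}
P_{\psi_0}^n(E^c)\le n^{-\kappa^2M^2/32},
\qquad
\sup_{\psi\in F}P_\psi^n(E)\le n^{-\kappa^2M^2/32}.
\end{equation}

\medskip\noindent\textbf{Step 2: From the test to the posterior.}
The density of $\cN(m,vI_D)$ is an $L^1$-Lipschitz function of $(m,v)$ for
$v\ge\min S$, because its derivatives in $m$ and $v$ are bounded in $L^1$.
Conditioning on $\beta$ gives $\TV(P_\psi,P_{\psi_0})\le C\|\psi-\psi_0\|$ on
$\Psi_{(\cT,S)}$. Let $B=\{\|\psi-\psi_0\|\le n^{-2}\}$ and
$\bar P=\Pi(B)^{-1}\int_BP_\psi^n\,d\Pi$. Then
\[
\TV(\bar P,P_{\psi_0}^n)\le C/n,
\qquad
\bar P\le\Pi(B)^{-1}\int P_\psi^n\,d\Pi .
\]
By Bayes' formula, the integral of $\mathbf 1_E\,\Pi(F\mid X)$ under
$\int P_\psi^n\,d\Pi$ equals $\int_FP_\psi^n(E)\,d\Pi$. Using \eqref{eq:prior}
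and \eqref{eq:test}, we obtain
\begin{align*}
\E_{\psi_0}\Pi(F\mid X)
&\le P_{\psi_0}^n(E^c)+\frac Cn+\frac1{\Pi(B)}\int_FP_\psi^n(E)\,d\Pi\\
&\le\frac Cn+\big(1+c_0^{-1}n^{2q}\big)\,n^{-\kappa^2M^2/32}.
\end{align*}
This tends to zero when $M>8\sqrt q/\kappa$, and Markov's inequality completes
the proof. \qed

\end{document}
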